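\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal error term for quaternion extensions]{The optimal error term for quaternion extensions counted by multi-heights}
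\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen counted $Q_8$-extensions of $\QQ$ by multi-heights, saving a small power $\Delta$ of the least height bound. We prove that an exponent $\Delta$ is admissible if and only if the square-free integers up to $x$ are counted with error $O(x^{1-\Delta})$. In particular $\Delta=1/2$ is admissible, and no $\Delta>3/4$ is. This follows from an asymptotic formula with explicit secondary terms. We also count $Q_8$-extensions by the product of ramified primes with error $O(X^{3/4+\eps})$.
\end{abstract}
\maketitle

\section{Introduction}

Malle's conjecture \cite{Mal02,Mal04} predicts an asymptotic of the shape $cX^a(\log X)^{b-1}$ for the number of fields with Galois group $G$ and discriminant at most $X$. Such an asymptotic was proved by Wright \cite{Wri89} for abelian groups, and by Koymans and Pagano \cite{KP23} for a large class of nilpotent groups that contains the quaternion group $Q_8$.

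Following a question of Ellenberg and Venkatesh \cite{EV05}, Gundlach \cite{Gun22} proposed to bound every type of ramification separately. Write $\Gamma_k$ for the absolute Galois group of a field $k$, and call a continuous surjection $\varphi:\Gamma_\QQ\to G$ a $G$-extension. For a conjugacy class $c$ of non-trivial cyclic subgroups of $G$, let $h_c(\varphi)$ be the product of the tamely ramified primes whose inertia groups have image in $c$.

\begin{conjecture}[{\cite[Conjecture 1.5]{Gun22} over $\QQ$}]
Given $0<\kappa<1$, there is $C>0$ such that the number of $G$-extensions with $\kappa X_c<h_c(\varphi)\le X_c$ for all $c$ is asymptotic to $C\prod_cX_c$ as $\min_cX_c\to\infty$.
\end{conjecture}

Gundlach settled the abelian case. Shankar and Thorne \cite{ST24} obtained a version for $S_3$, and Hansen and Zanoli \cite{HZ25} treated $D_4$ under a restriction on the relative sizes of the $X_c$. Recently Hansen \cite{Han26} proved the conjecture for $Q_8$, with a power saving.

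To state his result, let $C_0$ be the centre of $Q_8$ and let $C_1,C_2,C_3$ be the subgroups of order four. Denote the corresponding heights by $h_0,\dots,h_3$. For $\bX=(X_0,\dots,X_3)\in[1,\infty)^4$, let $\cN(\bX)$ be the number of $Q_8$-extensions with $h_i(\varphi)\le X_i$ for all $i$, and put
\[
\Pi=X_0X_1X_2X_3,\qquad Y=\min_iX_i,\qquad
\fS=\prod_{p>2}\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big).
\]
We call $\Delta>0$ \emph{admissible} if, uniformly in $\bX$,
\begin{equation}\label{eq:hansen}
\cN(\bX)=\frac78\,\fS\,\Pi+O\big(\Pi\,Y^{-\Delta}\big).
\end{equation}
By \cite[Theorem 1.4]{Han26} an admissible exponent exists, and the proof given there yields every $\Delta<1/510$. In this paper we characterize the admissible exponents. Let
\[
E(x)=\sum_{n\le x}\mu^2(n)-\frac{6}{\pi^2}\,x .
\]

\begin{theorem}\label{thm:optimal}
A number $\Delta>0$ is admissible if and only if $E(x)\ll x^{1-\Delta}$ for $x\geq1$. The same equivalence holds if \eqref{eq:hansen} is required only for $X_0=X_1=X_2=X_3$. In particular:
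\begin{enumerate}
\item[(i)] $\Delta=1/2$ is admissible, and no $\Delta>3/4$ is admissible.
\item[(ii)] If $\frac12\le\Theta<1$ and $\zeta(s)\ne0$ for $\Re s>\Theta$, then every $\Delta<1-\frac1{4-2\Theta}$ is admissible.
\item[(iii)] Under the Riemann hypothesis every $\Delta<24/35$ is admissible.
\end{enumerate}
\end{theorem}

The recent preprint \cite{Ope26} gives $\Theta=7/8$; see also \cite{Liu26}. With this input, (ii) yields every $\Delta<5/9$. Nothing else in this paper depends on these preprints.

We deduce Theorem~\ref{thm:optimal} from an expansion with secondary terms. Define
\[
g(n)=\mu^2(2n)\prod_{p\mid n}\frac p{p+3},\qquad
\gamma=\frac12\prod_{p>2}\Big(1-\frac1p\Big)\Big(1+\frac1{p+3}\Big),\qquad
R(x)=\frac1\gamma\sum_{n\le x}g(n)-x .
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all $\bX\in[1,\infty)^4$,
\[
\cN(\bX)=\frac78\,\fS\,\Pi\,\bigg(1+\sum_{i=0}^3\frac{R(X_i)}{X_i}+O_\eps\big(Y^{-6/7+\eps}\big)\bigg).
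\]
\end{theorem}

The functions $R$ and $E$ satisfy the same power bounds, and $E(x)=\Omega(x^{1/4})$. Since $6/7>3/4$, the secondary terms govern the size of the error in \eqref{eq:hansen}.

We can also prescribe the behaviour at $2$, as in \cite[Theorem 1.5]{Han26}. For a continuous homomorphism $\Phi:\Gamma_{\QQ_2}\to Q_8$, let $\cN_\Phi(\bX)$ be the number of $\varphi$ counted by $\cN(\bX)$ that restrict to $\Phi$. Let $\chi_8$ be the even non-principal character modulo $8$.

\begin{theorem}\label{thm:local}
Let $0<\Delta<1$ be such that $\sum_{n\le x}\mu^2(n)\chi_8(n)\ll x^{1-\Delta}$. Then
\[
\cN_\Phi(\bX)=\frac1{256}\,\fS\,\Pi\,\bigg(1+\sum_{i=0}^3\frac{R(X_i)}{X_i}+O_{\eps,\Delta}\big(Y^{-6/7+\eps}+X_0^{-\Delta}\big)\bigg).
\]
In particular $\cN_\Phi(\bX)=\frac1{256}\fS\Pi+O(\Pi Y^{-\Delta})$ holds for $\Delta=1/2$, and for every $\Delta$ as in Theorem~\ref{thm:optimal}(ii).
\end{theorem}

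Finally, let $H(\varphi)$ be the product of all primes that ramify in $\varphi$. In \cite[Corollary 1.7]{Han26} the $Q_8$-extensions with $H(\varphi)\le X$ are counted with error $O(X(\log X)^2(\log\log X)^4)$. Under a hypothesis of Lindel\"of type, a power saving follows from work of Alberts and Bucur \cite[Theorem 1.12]{AB26}. Our estimates give the following unconditional result.

\begin{theorem}\label{thm:rad}
There is a cubic polynomial $P$ with leading coefficient $\frac{29}{384}\fS$ such that the number of $Q_8$-extensions with $H(\varphi)\le X$ is
\[
XP(\log X)+O_\eps\big(X^{3/4+\eps}\big).
\]
\end{theorem}

\begin{remark}
One expects $E(x)\ll x^{1/4+\eps}$, so that every $\Delta<3/4$ should be admissible. We do not prove this. By Theorem~\ref{thm:optimal} it is equivalent to that conjecture on $E$, which implies the Riemann hypothesis. We do not claim that the exponents $6/7$ in Theorem~\ref{thm:main} and $3/4$ in Theorem~\ref{thm:rad} are best possible.
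\end{remark}

Our starting point is the character sum of \cite{Han26}. Its six main variables are linked by Jacobi symbols, as in the work of Heath-Brown \cite{HB93} and Friedlander--Iwaniec \cite{FI10}, and the links form a hexagon. In \cite{Han26} the cancellation in the critical ranges comes from one variable or one link at a time. We use Heath-Brown's quadratic large sieve \cite{HB95} to obtain two stronger bounds. The first gives square-root cancellation in three variables at once. The second writes the sum as the trace of a product of six matrices and uses all six links. Variables that are not linked to a variable larger than $1$ are summed separately, which avoids any loss in terms of $\max_iX_i$.

\section{Preliminaries and notation}

All homomorphisms of Galois groups are continuous, and we fix inclusions $\Gamma_{\QQ_v}\subset\Gamma_\QQ$. We write $\tau$ for the divisor function, $\omega$ for the number of prime factors and $\chi_4$ for the non-principal character modulo $4$. When $i,j,k$ occur together as indices, $\{i,j,k\}=\{1,2,3\}$. A complex variable is written $s=\sigma+it$. The number $\eps>0$ is small and may change from line to line, and implied constants may depend on it.

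A function $\lambda$ on $((\ZZ/8\ZZ)^\times)^3$ is \emph{homogeneous} if it is unchanged when all three arguments are multiplied by the same unit. Its mean value is denoted by $\langle\lambda\rangle$.

A \emph{weight of level $m$} is a multiplicative function $w$, supported on square-free integers, with
\[
w(p)=0\quad(p\mid 2m),\qquad |w(p)-1|\le20p^{-1/2}\quad(p\nmid2m).
\]
The main example is $w_m(n)=\mu^2(2n)\mathbf 1_{(n,m)=1}$. Put $\nu(m)=\prod_{p\mid m}(1+p^{-1/2})^4$. Then
\begin{equation}\label{eq:nu}
\nu(mm')\le\nu(m)\nu(m'),\qquad\nu(m)\ll m^\eps,\qquad\sum_{m\le x}\nu(m)\ll x .
\end{equation}

\section{Parametrization}

The results of this section are a reformulation of \cite[Sections 3 and 4]{Han26}, which build on \cite{KP23,FLPS11} and on Witt's embedding criterion. We include the short proofs.

Let $\varphi:\Gamma_\QQ\to Q_8$ be a homomorphism, not necessarily surjective, with heights $\bb=(b_0,b_1,b_2,b_3)$. Then $2b_0b_1b_2b_3$ is square-free. For $1\le i\le3$ let $a_i$ be the square-free integer such that $\Gamma_\QQ\to Q_8/C_i$ is the character of $\QQ(\sqrt{a_i})$. Complex conjugation maps into $C_0$, so $a_i>0$. Since $a_1a_2a_3$ is a square,
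\begin{equation}\label{eq:a}
a_i=\delta_ib_jb_k,\qquad \delta=(\delta_1,\delta_2,\delta_3)\in\{(1,1,1),(1,2,2),(2,1,2),(2,2,1)\}.
\end{equation}
We call $\delta$ the \emph{parity} of $\varphi$. For any $\bb$ and $\delta$ as above, define $a_i$ by \eqref{eq:a} and put
\[
r_\delta(\bb)=\prod_{i=1}^3\prod_{p\mid b_i}\bigg(1+\leg{-a_i}{p}\bigg).
\]

\begin{lemma}\label{lem:param}
There are exactly $4r_\delta(\bb)$ homomorphisms with heights $\bb$ and parity $\delta$. If $\delta=(1,1,1)$ and $b_1\equiv b_2\equiv b_3\bmod4$, a quarter of them are unramified at $2$. Otherwise none is.
\end{lemma}

\begin{proof}
The $a_i$ determine $\bar\varphi:\Gamma_\QQ\to Q_8/C_0$. The obstruction to lifting $\bar\varphi$ is a class in $\operatorname{Br}(\QQ)[2]$. It is trivial at $\infty$ and at the odd primes not dividing $b_1b_2b_3$.

Let $p\mid b_i$. The tame Galois group of $\QQ_p$ has generators $\iota,\phi$ with the relation $\phi\iota\phi^{-1}=\iota^p$. A lift must send $\iota$ to a generator of $C_i$. Elements of $C_i$ commute with this generator, and all other elements invert it. So a local lift exists if and only if $\leg{a_i}p=\leg{-1}p$. Thus the local invariant of the obstruction at $p$, written multiplicatively, is $\leg{-a_i}p$. By reciprocity its invariant at $2$ is
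\begin{equation}\label{eq:inv2}
\prod_{i=1}^3\leg{-a_i}{b_i}.
\end{equation}
Hence $\bar\varphi$ lifts if and only if $r_\delta(\bb)\ne0$, and in that case $r_\delta(\bb)=\tau(b_1b_2b_3)$.

The lifts form a torsor under twisting by $\QQ^\times/\QQ^{\times2}$. After twisting we find a lift $\varphi_1$ that is unramified at all $p\nmid2b_1b_2b_3$. The lifts with $h_0=b_0$ are the twists of $\varphi_1$ by $lb_0$, where $l$ runs through the $4\tau(b_1b_2b_3)$ positive and negative divisors of $2b_1b_2b_3$.

Finally, $\bar\varphi$ is unramified at $2$ exactly when all $a_i\equiv1\bmod4$. In that case it has an unramified lift over $\QQ_2$. So exactly one of the twists of a given global lift by $\pm1,\pm2$ is unramified at $2$.
\end{proof}

\subsection{Local conditions at $2$}
Given $\Phi:\Gamma_{\QQ_2}\to Q_8$, let $\alpha_i\in\QQ_2^\times/\QQ_2^{\times2}$ correspond to $\Gamma_{\QQ_2}\to Q_8/C_i$. If $\varphi$ restricts to $\Phi$, then
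\begin{equation}\label{eq:alpha}
a_i\in\alpha_i\qquad(1\le i\le3).
\end{equation}
This condition determines $\delta$, and it restricts $(b_1,b_2,b_3)$ to a set of $4$ of the $64$ odd residue classes modulo $8$. The indicator function $\lambda_\Phi$ of this set is homogeneous.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:alpha}. The number of homomorphisms with heights $\bb$ that restrict to $\Phi$ is
\[
\tfrac12r_\delta(\bb)\big(1+\xi(b_1,b_2,b_3)\chi_8(b_0)\big).
\]
Here $\xi(b_1,b_2,b_3)\in\{0,\pm1\}$ does not depend on $b_0$, and it vanishes unless $\chi_8(p)=1$ for all $p\mid b_1b_2b_3$.
\end{lemma}

\begin{proof}
We may assume $r_\delta(\bb)\ne0$. With the notation of the previous proof, $\Phi$ is the twist of $\varphi_1|_{\Gamma_{\QQ_2}}$ by some $c\in\QQ_2^\times$. We have to count the $l$ for which $lb_0c$ is a square in $\QQ_2$. Modulo squares the $l$ form a group of order $4r_\delta(\bb)$, whose image in $\QQ_2^\times/\QQ_2^{\times2}$ contains the index two subgroup $\langle-1,2\rangle$.

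If some $p\mid b_1b_2b_3$ has $\chi_8(p)=-1$, the image is the whole group of order $8$, and we take $\xi=0$. Otherwise the image is $\langle-1,2\rangle$, the kernel of the Hilbert symbol $(2,\cdot)_2$, and we take $\xi=(2,c)_2$.
\end{proof}

\section{Setting up a counting function}

For a parity $\delta$ and a homogeneous function $\lambda$ with $|\lambda|\le1$, put
\[
S_{\delta,\lambda}(\bX)=\sum_{b_i\le X_i\ (0\le i\le3)}\mu^2(2b_0b_1b_2b_3)\,\lambda(b_1,b_2,b_3)\,r_\delta(\bb).
\]
As in \cite[Section 5]{Han26}, we multiply out the product defining $r_\delta$. This gives
\begin{equation}\label{eq:expand}
r_\delta(\bb)=\sum_{d_if_i=b_i\ (1\le i\le3)}u_\delta(\bd)J(\bd,\bff),\qquad J(\bd,\bff)=\leg{f_1}{d_2d_3}\leg{f_2}{d_1d_3}\leg{f_3}{d_1d_2},
\end{equation}
where
\begin{equation}\label{eq:u}
u_\delta(\bd)=\prod_{i=1}^3\leg{-\delta_id_jd_k}{d_i}
=\frac{\chi_4(d_1d_2)+\chi_4(d_1d_3)+\chi_4(d_2d_3)-1}2\prod_{i:\,\delta_i=2}\chi_8(d_i).
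\end{equation}
The second equality follows from quadratic reciprocity: for $\delta=(1,1,1)$ both sides are $1$ if $d_1\equiv d_2\equiv d_3\bmod4$, and $-1$ otherwise. In particular $u_\delta$ is homogeneous. Its mean value is $-1/2$ for $\delta=(1,1,1)$ and $0$ for the other parities.

Arrange the six variables on a hexagon, in the cyclic order
\[
d_1,\ f_2,\ d_3,\ f_1,\ d_2,\ f_3 .
\]
Then $J$ has one Jacobi symbol for each edge, and $d_i$ is opposite to $f_i$. We write $n_v$ for the variable at the vertex $v$, and $n=\prod_vn_v$. By \eqref{eq:expand},
\begin{equation}\label{eq:S}
S_{\delta,\lambda}(\bX)=\sum_{b_0\le X_0}\ \sum_{d_if_i\le X_i\ (1\le i\le3)}\mu^2(2b_0n)\,\rho(\bd,\bff)\,J(\bd,\bff),
\end{equation}
with $\rho(\bd,\bff)=\lambda(d_1f_1,d_2f_2,d_3f_3)u_\delta(\bd)$.

In our upper bounds $\rho$ may be any function of the six residues modulo $8$ with $|\rho|\le1$. Quadratic reciprocity gives $J(\bd,\bff)=\pm J(\bff,\bd)$, with a sign that can be absorbed into $\rho$. \emph{These bounds are therefore symmetric in $\bd$ and $\bff$.}

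The \emph{support} of $(\bd,\bff)$ is the set $U$ of vertices $v$ with $n_v>1$. A vertex of $U$ is \emph{isolated} if neither of its neighbours lies in $U$. Every support is of exactly one of the following types.
\begin{enumerate}
\item[(A)] $U\subset\{d_1,d_2,d_3\}$ or $U\subset\{f_1,f_2,f_3\}$.
\item[(B)] $U=\{d_i,f_i\}$ for some $i$.
\item[(C)] $U$ is non-empty and has no isolated vertex.
\item[(D)] $U=\{v\}\cup U'$, where $U'$ consists of the vertex opposite to $v$ and one or both of the neighbours of that vertex. Note that $U'$ is of type (C).
\end{enumerate}
Indeed, if $f_3$, say, is isolated, then $U\subset\{f_3,f_1,d_3,f_2\}$. Such a set is of type (A) if $d_3\notin U$, and of type (B) or (D) otherwise.

\section{Analytic lemmas}

\subsection{Square-free sums}

\begin{lemma}\label{lem:conv}
Let $w$ be a weight of level $m$ and let $l\le4$. Define $c(\bk)$ by $w(n_1\cdots n_l)=\sum_{k_i\mid n_i}c(k_1,\dots,k_l)$. Then
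\[
\sum_{\bk}|c(\bk)|\,(k_1\cdots k_l)^{-1/2-\eps}\ll\nu(m).
\]
\end{lemma}

\begin{proof}
With $z_i=p^{-s_i}$, the series $\sum c(\bk)\prod k_i^{-s_i}$ has the Euler factors
\begin{equation}\label{eq:euler}
\Big(1+w(p)\sum_iz_i\Big)\prod_i(1-z_i).
\end{equation}
For $p\nmid2m$ the linear terms have coefficient $w(p)-1\ll p^{-1/2}$, and the other coefficients are bounded. Such a prime contributes a factor $1+O(p^{-1-\eps})$ to the sum in the lemma. A prime $p\mid2m$ contributes at most $(1+p^{-1/2})^4$.
\end{proof}

\begin{lemma}\label{lem:diag}
For a bounded homogeneous function $\lambda$,
\[
\sum_{b_i\le X_i\ (0\le i\le3)}\mu^2(2b_0b_1b_2b_3)\lambda(b_1,b_2,b_3)
=\frac{\fS}{16}\langle\lambda\rangle\,\Pi\bigg(1+\sum_{i=0}^3\frac{R(X_i)}{X_i}\bigg)+O\big(\Pi Y^{-1+\eps}\big).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\lambda=\psi_1(b_1)\psi_2(b_2)\psi_3(b_3)$, for characters modulo $8$ with principal product. Replace each principal $\psi_i$ by the constant function $1$, and put $\psi_0=1$. Let $e_i=1$ if $\psi_i=1$, and $e_i=0$ otherwise. Then either all $e_i$ equal $1$, or at least two vanish. For all $x>0$ we have
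\[
\sum_{n\le x}\psi_i(n)=e_ix+\theta_i(x),\qquad\theta_i(x)\ll\min(1,x)\le x^{1/2+\eps}.
\]
Take $c(\bk)$ from Lemma~\ref{lem:conv} with $w=w_1$ and $l=4$. Our sum is
\[
\sum_{\bk}c(\bk)\prod_{i=0}^3\psi_i(k_i)\Big(e_i\frac{X_i}{k_i}+\theta_i\Big(\frac{X_i}{k_i}\Big)\Big).
\]
Multiply out the product. By Lemma~\ref{lem:conv}, the terms with at least two factors $\theta_i$ contribute $O(\Pi Y^{-1+2\eps})$. This finishes the proof unless $\lambda=1$.

Let $\lambda=1$. By \eqref{eq:euler}, the term with no factor $\theta_i$ is $\fS\Pi/16$. The term in which only $\theta_0$ occurs is
\[
X_1X_2X_3\sum_kc_0(k)\Big(\Big\lfloor\frac{X_0}k\Big\rfloor-\frac{X_0}k\Big),\qquad
c_0(k)=\sum_{k_1,k_2,k_3}\frac{c(k,k_1,k_2,k_3)}{k_1k_2k_3}.
\]
Again by \eqref{eq:euler}, we have $\sum_kc_0(k)/k=\fS/16$ and
\[
\zeta(s)\sum_k\frac{c_0(k)}{k^s}=\frac18\prod_{p>2}\Big(1-\frac1p\Big)^3\Big(1+\frac3p+\frac1{p^s}\Big)=\frac{\fS}{16\gamma}\sum_n\frac{g(n)}{n^s}.
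\]
So this term equals $\frac{\fS}{16}X_1X_2X_3R(X_0)$. The other three terms follow by symmetry.
\end{proof}

\begin{lemma}\label{lem:RE}
Let $0<a<1$. Then $R(x)\ll x^a$ if and only if $E(x)\ll x^a$.
\end{lemma}

\begin{proof}
Write $g=\mu^2*c_1$ and $\mu^2=g*c_2$. The Dirichlet series of $c_1$ has the Euler factors $(1+g(p)p^{-s})/(1+p^{-s})$, and that of $c_2$ has their reciprocals. Since $0\le g(p)\le1$ and $g(p)=1+O(1/p)$, both series converge absolutely for $\sigma>0$. Moreover $\gamma=\frac6{\pi^2}\sum_k c_1(k)/k$. Therefore
\[
\gamma R(x)=\sum_{k\ge1}c_1(k)E(x/k),\qquad E(x)=\gamma\sum_{k\ge1}c_2(k)R(x/k).
\]
Both bounds hold trivially for $0<x<1$, and the lemma follows.
\end{proof}

The next lemma is the argument of Montgomery and Vaughan \cite{MV81}, who treated $\Theta=1/2$.

\begin{lemma}\label{lem:MV}
Let $\frac12\le\Theta<1$ and assume that $\zeta(s)\ne0$ for $\sigma>\Theta$. Then $E(x)$ and $\sum_{n\le x}\mu^2(n)\chi_8(n)$ are both $O(x^{1/(4-2\Theta)+\eps})$.
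\end{lemma}

\begin{proof}
Let $(\chi,e)$ be $(1,1)$ or $(\chi_8,0)$, and put $y=x^{1/(4-2\Theta)}$. We have
\[
\sum_{n\le x}\mu^2(n)\chi(n)=\sum_{a^2b\le x}\mu(a)\chi(a)^2\chi(b).
\]
The terms with $a\le y$ give $ex\sum_{a\le y}\mu(a)a^{-2}+O(y)$. The other terms have the Dirichlet series $L(s,\chi)\phi(s)$, where $\phi(s)=\sum_{a>y}\mu(a)\chi(a)^2a^{-2s}$.

The hypothesis implies the standard bound $1/\zeta(s)\ll(2+|t|)^\eps$ for $\sigma\ge\Theta+\eps$. By Perron's formula $\sum_{a\le z}\mu(a)\chi(a)^2a^{-it}\ll z^{\Theta+\eps}(2+|t|)^\eps$. Partial summation gives $\phi(s)\ll y^{\Theta-2\sigma+\eps}(2+|t|)^\eps$ for $\frac12\le\sigma\le2$.

Now apply Perron's formula at height $x$, move the line of integration to $\sigma=\frac12$, and use the mean square bound for $L(\frac12+it,\chi)$. It follows that the terms with $a>y$ give $ex\phi(1)+O(x^{1/2+\eps}y^{\Theta-1})$. Since $x^{1/2}y^{\Theta-1}=y$, we are done.
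\end{proof}

\subsection{Mean values of character sums}
Our main tool is the quadratic large sieve. A star restricts a sum to odd square-free positive integers.

\begin{lemma}[{\cite[Theorem 1]{HB95}}]\label{lem:HB}
For $Q,N\ge1$ and complex numbers $c_n$,
\[
\sideset{}{^*}\sum_{q\le Q}\bigg|\sideset{}{^*}\sum_{n\le N}c_n\leg nq\bigg|^2\ll(QN)^\eps(Q+N)\sideset{}{^*}\sum_{n\le N}|c_n|^2 .
\]
\end{lemma}

Write a general $n$ as $l^2k$ or $2l^2k$, with $k$ odd and square-free. Minkowski's inequality for the sum over $l$ then gives
\begin{equation}\label{eq:HB2}
\sideset{}{^*}\sum_{q\le Q}\bigg|\sum_{n\le N}c_n\leg nq\bigg|^2\ll(QN)^\eps(Q+N)N\qquad\text{if }|c_n|\le1 .
\end{equation}
For odd square-free $q>1$, for $N\ge1$ and for real $t$, define
\[
M_q(N,t)=\max_{\psi\bmod8}\ \sup_{1\le y\le N}\ y^{-1/2}\bigg|\sum_{n\le y}\psi(n)\leg nqn^{-it}\bigg|.
\]

\begin{lemma}\label{lem:M}
For $Q,N,T\ge1$ and real $t$, we have
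\begin{align}
\sideset{}{^*}\sum_{1<q\le Q}M_q(N,t)^2&\ll(QN)^\eps(Q+N),\label{eq:M1}\\
\sideset{}{^*}\sum_{1<q\le Q}M_q(N,0)^2&\ll Q^{1+\eps},\label{eq:M2}\\
\sideset{}{^*}\sum_{1<q\le Q}\int_{-T}^TM_q(N,t)^2\,dt&\ll(QT)^{1+\eps}N^\eps.\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
Split the range of $y$ into dyadic intervals $L/2<y\le L$. For any coefficients $c_n$,
\[
\sup_{y\le L}\Big|\sum_{n\le y}c_n\Big|\le\int_{-1/2}^{1/2}\Big|\sum_{n\le L}c_ne^{2\pi in\alpha}\Big|\min(L,|\alpha|^{-1})\,d\alpha .
\]
So \eqref{eq:M1} follows from \eqref{eq:HB2} and Minkowski's inequality.

The character $\chi=\psi\leg\cdot q$ is non-principal modulo $8q$. The P\'olya--Vinogradov inequality, applied for $y>Q$, gives $M_q(N,0)\ll M_q(Q,0)+\log2Q$. Now \eqref{eq:M2} follows from \eqref{eq:M1}.

The bound \eqref{eq:M3} is needed only for Theorem~\ref{thm:rad}. It rests on the estimate
\begin{equation}\label{eq:jutila}
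\sideset{}{^*}\sum_{1<q\le Q}\int_{-T}^T|L(\tfrac12+it,\chi)|^2\,dt\ll(QT)^{1+\eps},
\end{equation}
which goes back to Jutila \cite{Jut75} and can be derived as follows. Replacing $\psi$ by the primitive character inducing it changes only the Euler factor at $2$. So we may assume that the real character $\chi$ is primitive. Truncate the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK04} at $K=(QT)^{1/2+\eps}$, and write its weights as Mellin integrals over the line with real part $\eps$. For $|t|\le T$ this gives
\[
L(\tfrac12+it,\chi)\ll1+(QT)^\eps\int_\RR\Big|\sum_{n\le K}\chi(n)n^{-1/2-\eps-it-iu}\Big|e^{-|u|}\,du .
\]
Fix $u$ and a dyadic block $L/2<n\le L$. Its squared modulus, summed over $q$ and integrated over $t$, is $\ll(QT)^\eps T(Q+L)$ by \eqref{eq:HB2}. It is also $\ll Q(T+L)$ by the mean value theorem for Dirichlet polynomials. Since $L\min(Q,T)\ll(QT)^{1+\eps}$, we obtain \eqref{eq:jutila}.

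Put $W=(2QNT)^4$. Apply Perron's formula at height $W$, move the line of integration to $\sigma=\frac12$, and use the convexity bound on the horizontal segments. With the Cauchy--Schwarz inequality we get, for $|t|\le T$,
\[
M_q(N,t)^2\ll1+\log W\sum_{\psi\bmod8}\int_{-2W}^{2W}\frac{|L(\frac12+iv,\chi)|^2}{1+|v-t|}\,dv .
\]
We have $\int_{-T}^T(1+|v-t|)^{-1}dt\ll T(\log W)/(T+|v|)$. Thus \eqref{eq:M3} follows by applying \eqref{eq:jutila} to $|v|\le T$ and to the dyadic ranges of $|v|$ beyond $T$.
\end{proof}

\subsection{Two bounds for the hexagon}
Fix a support $U$ of type (C). A \emph{box} is given by numbers $N_v\in\{1,2,4,\dots\}$ for $v\in U$. It consists of the $(\bd,\bff)$ with $N_v<n_v\le2N_v$ for $v\in U$, and $n_v=1$ for $v\notin U$. Put $N_v=1$ for $v\notin U$. We write $D_i$ and $F_i$ for $N_{d_i}$ and $N_{f_i}$, and
\[
D=D_1D_2D_3,\qquad F=F_1F_2F_3,\qquad Z_i=D_iF_i,\qquad Z=DF,\qquad Q_i=D_jD_k .
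\]
For a weight $w$ of level $m$ and $y_1,y_2,y_3\in[1,\infty]$, define
\[
\Sigma(s)=\sum_{\substack{(\bd,\bff)\text{ in the box}\\ d_if_i\le y_i\ (1\le i\le3)}}\frac{w(n)}{n^s}\,\rho(\bd,\bff)J(\bd,\bff).
\]
The bounds below are uniform in $w$, $\rho$ and the $y_i$. Put $G_i(t)=1$ if $f_i\notin U$, and otherwise
\[
G_i(t)=\bigg(\frac1{Q_i}\ \sideset{}{^*}\sum_{1<q\le4Q_i}M_q(2F_i,t)^2\bigg)^{1/2}.
\]

\begin{lemma}\label{lem:first}
For $0\le\sigma\le2$ we have
\begin{equation}\label{eq:first}
\Sigma(s)\ll\nu(m)Z^{\eps-\sigma}DF^{1/2}G_1(t)G_2(t)G_3(t).
\end{equation}
In particular
\begin{equation}\label{eq:first0}
\Sigma(0)\ll\nu(m)Z^\eps\min\big(DF^{1/2},D^{1/2}F\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\bd$ such that $d=d_1d_2d_3$ is odd and square-free. Then $w(n)=w(d)w'(f_1f_2f_3)$ for a weight $w'$ of level $md$. Expand $\rho(\bd,\cdot)$ into products of characters $\psi_i(f_i)$ modulo $8$, and apply Lemma~\ref{lem:conv} to $w'$ and the variables $f_i\in U$.

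For each $\bk$, the sum over these variables is now a product of sums. In the $i$-th factor, $f_i$ runs through the multiples of $k_i$ in a subinterval of $(F_i,2F_i]$. As $f_i$ is not isolated, $d_jd_k>1$. By partial summation, this factor is
\[
\ll F_i^{-\sigma}(F_i/k_i)^{1/2}A_i(d_j,d_k),\qquad A_i(d_j,d_k)=M_{d_jd_k}(2F_i,t).
\]
Put $A_i=1$ if $f_i\notin U$, and redefine $A_i$ to be $0$ when $2d_jd_k$ is not square-free. Only $k_i\le2F_i$ occur, and $w(d)\nu(d)\ll D^\eps$. Hence
\[
\Sigma(s)\ll\nu(m)Z^{\eps-\sigma}F^{1/2}\sum_{\bd}A_1(d_2,d_3)A_2(d_1,d_3)A_3(d_1,d_2).
\]
By two applications of the Cauchy--Schwarz inequality, the last sum is at most the product of the $\ell^2$-norms of $A_1,A_2,A_3$. Each $q$ equals $d_jd_k$ in at most $\tau(q)$ ways, so the norm of $A_i$ is $\ll Q_i^{1/2+\eps}G_i(t)$. Since $Q_1Q_2Q_3=D^2$, this proves \eqref{eq:first}.

The first bound in \eqref{eq:first0} follows from \eqref{eq:M2}, and the second follows by exchanging $\bd$ and $\bff$.
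\end{proof}

The bound \eqref{eq:first0} gives $\Sigma(0)\ll\nu(m)Z^{3/4+\eps}$. To pass the exponent $3/4$ we need a second estimate.

\begin{lemma}\label{lem:trace}
With $N_{\min}=\min_vN_v$, the minimum being over all six vertices, we have
\[
\Sigma(0)\ll Z^\eps N_{\min}\prod_{\{u,v\}\text{ an edge}}\max(N_u,N_v)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first separate the variables in every factor other than $J$. The function $\rho$ is expanded into characters modulo $8$.

The condition $d_if_i\le y_i$ can be dropped if $y_i\ge4Z_i$. Otherwise consider the even trapezoidal function of $u$ that equals $1$ for $|u|\le\log\lfloor y_i\rfloor$ and $0$ for $|u|\ge\log(\lfloor y_i\rfloor+1)$. Its Fourier transform is $\ll\min(\log2y_i,|t|^{-1},y_it^{-2})$. By Fourier inversion at $u=\log(d_if_i)$, the condition is a superposition of functions $(d_if_i)^{it}$, of total mass $O(\log2Z)$.

For the coprimality conditions we use the standard device of decoupling by a random partition. Assign to every prime $p\le2Z$ one of the six vertices, independently and uniformly. Let $\kappa_v(l)=6^{\omega(l)}$ if all prime factors of $l$ are assigned to $v$, and $\kappa_v(l)=0$ otherwise. The expectation of $\prod_v\kappa_v(n_v)$ is $1$ if the $n_v$ are pairwise coprime, and $0$ otherwise. So $w(n)$ is the expectation of $\prod_vw(n_v)\kappa_v(n_v)$, and each factor of this product is $O(Z^\eps)$.

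It therefore suffices to bound sums
\[
\sum_{(\bd,\bff)\text{ in the box}}J(\bd,\bff)\prod_vc_v(n_v),
\]
where $|c_v|\le1$ and $c_v$ is supported on odd square-free integers. Such a sum is the trace of a product of matrices taken around the hexagon: a diagonal matrix with entries $c_v(n_v)$ for each vertex, and a matrix of Jacobi symbols for each edge. By Lemma~\ref{lem:HB}, the matrix of the edge $\{u,v\}$ and its transpose have operator norm $\ll Z^\eps\max(N_u,N_v)^{1/2}$. If we start at a vertex with $N_v=N_{\min}$, the product is a square matrix of size at most $N_{\min}$. Its trace is thus bounded by $N_{\min}$ times its operator norm.
\end{proof}

\begin{lemma}\label{lem:combine}
For every box there is a permutation $(\eta_1,\eta_2,\eta_3)$ of one of the triples
\[
\big(\tfrac18,\tfrac38,\tfrac38\big),\qquad\big(\tfrac14,\tfrac14,\tfrac38\big),\qquad\big(\tfrac27,\tfrac27,\tfrac27\big)
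\]
such that $\Sigma(0)\ll\nu(m)\prod_{i=1}^3Z_i^{1-\eta_i+\eps}$.
\end{lemma}

\begin{proof}
Order the six vertices by the size of $N_v$, breaking ties arbitrarily. Call a vertex a \emph{peak} if it is larger than both of its neighbours, and a \emph{trough} if it is smaller than both. Peaks and troughs alternate around the hexagon. In $\prod_{\{u,v\}}\max(N_u,N_v)$ a peak occurs twice, a trough does not occur, and every other vertex occurs once.

Write $|\Sigma(0)|=\nu(m)Z^{1/2+\eps}K^{1/2}$. Then \eqref{eq:first0} and Lemma~\ref{lem:trace} give
\[
K\ll D,\qquad K\ll F,\qquad K\ll B:=N_{\min}^2\prod_{v\text{ peak}}N_v\prod_{v\text{ trough}}N_v^{-1}.
\]
Up to the symmetries of the hexagon there are three cases.

\emph{The set of peaks is $\{f_1\}$ or $\{d_1,f_1\}$.} Then $B\le N_{\min}F_1$ or $B\le D_1F_1$, respectively. So $B\le Z_1$, and $K^2\ll BZ^{1/2}\le Z_1Z^{1/2}$. This gives the first triple.

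\emph{The set of peaks is $\{f_1,f_2\}$.} Then $d_3$ is one of the two troughs, so $B\le N_{\min}F_1F_2/D_3$. Hence $K^2\ll BD\le N_{\min}Z_1Z_2\le Z_1Z_2Z_3^{1/2}$. This gives the second triple.

\emph{The set of peaks is $\{f_1,f_2,f_3\}$.} Then $B=N_{\min}^2F/D\le FD^{-1/3}$. Hence $K^7\ll B^3D^4\le Z^3$. This gives the third triple.
\end{proof}

\section{Evaluating the counting function}

\begin{proposition}\label{prop:main}
For every parity $\delta$ and every homogeneous $\lambda$ with $|\lambda|\le1$,
\[
S_{\delta,\lambda}(\bX)=\frac{\fS}{16}\big\langle\lambda(1+u_\delta)\big\rangle\,\Pi\bigg(1+\sum_{i=0}^3\frac{R(X_i)}{X_i}\bigg)+O\big(\Pi Y^{-6/7+\eps}\big).
\]
\end{proposition}

\begin{proof}
We split \eqref{eq:S} according to the support.

\emph{Type (A).} Here $J=1$. The terms with $\bd=(1,1,1)$ have $\rho=\lambda(b_1,b_2,b_3)$, and those with $\bff=(1,1,1)$ have $\rho=(\lambda u_\delta)(b_1,b_2,b_3)$. The two families have $O(X_0)$ terms in common. By Lemma~\ref{lem:diag}, type (A) gives the main and secondary terms, with error $O(\Pi Y^{-1+\eps})$.

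\emph{Type (B).} Suppose that $b_j=b_k=1$. Then $r_\delta(\bb)=(1*\chi)(b_i)$, where $\chi$ is $\chi_4$ or $\chi_4\chi_8$. The function $1*\chi$ is non-negative and has bounded mean value, so
\begin{equation}\label{eq:degenerate}
\sum_{\substack{b_0\le X_0,\ b_i\le X_i\\ b_j=b_k=1}}\mu^2(2b_0b_i)\,r_\delta(\bb)\ll X_0X_i\le\Pi Y^{-2}.
\end{equation}
For such $\bb$, all but at most two terms of \eqref{eq:expand} have support $\{d_i,f_i\}$. The terms with this support therefore sum to $r_\delta(\bb)+O(1)$, and type (B) contributes $O(\Pi Y^{-2})$.

\emph{Type (C).} For fixed $b_0$, we split the sum into boxes with $Z_i\le X_i$. Each box gives a sum $\Sigma(0)$ with $w=w_{b_0}$ and $y_i=X_i$. There are $O(Z^\eps)$ boxes with given $(Z_1,Z_2,Z_3)$. By Lemma~\ref{lem:combine} and \eqref{eq:nu}, the total contribution is
\[
\ll X_0\max_{(\eta_1,\eta_2,\eta_3)}\prod_{i=1}^3X_i^{1-\eta_i+\eps}\le\Pi Y^{-6/7+3\eps},
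\]
because every triple in that lemma has $\eta_i\ge1/8>\eps$ and $\eta_1+\eta_2+\eta_3\ge6/7$.

\emph{Type (D).} By symmetry we may assume that the isolated vertex is $f_3$. Then $d_1=d_2=1$, so $J$ does not depend on $f_3$. Fix $b_0$ and $f_3$, and split the remaining sum into boxes for the support $U'$. These have $D=D_3$ and $F=F_1F_2$, with $F_1\le X_1$ and $F_2\le X_2$. Each box gives a sum $\Sigma(0)$ with $w=w_{b_0f_3}$ and $(y_1,y_2,y_3)=(X_1,X_2,X_3/f_3)$.

Take the geometric mean of the two bounds in \eqref{eq:first0}, with weights $1-4\eps$ and $4\eps$. This gives
\[
\Sigma(0)\ll\nu(b_0)\nu(f_3)D^{1-\eps}F^{1/2+3\eps}.
\]
The sum is empty unless $f_3\le X_3/D$. By \eqref{eq:nu}, summation over $b_0$ and $f_3$ gives $O(X_0X_3D^{-\eps}F^{1/2+3\eps})$. The sum over all boxes is thus $\ll X_0X_3(X_1X_2)^{1/2+3\eps}\le\Pi Y^{-1+6\eps}$.
\end{proof}

\section{Proof of the main theorems}

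A non-surjective homomorphism has image in $C_i$ for some $1\le i\le3$, and hence $b_j=b_k=1$. By Lemma~\ref{lem:param} and \eqref{eq:degenerate}, only $O(\Pi Y^{-2})$ of them have heights bounded by $\bX$. So in Theorems~\ref{thm:main} and~\ref{thm:local} we may count all homomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:param}, the number of homomorphisms is $4\sum_\delta S_{\delta,1}(\bX)$. By \eqref{eq:u} we have $4\sum_\delta\langle1+u_\delta\rangle=14$. The theorem now follows from Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
First let $0<\Delta<6/7$. If $E(x)\ll x^{1-\Delta}$, then $R(X_i)/X_i\ll Y^{-\Delta}$ by Lemma~\ref{lem:RE}, and $\Delta$ is admissible by Theorem~\ref{thm:main}. Conversely, Theorem~\ref{thm:main} gives
\[
\cN(x,x,x,x)=\tfrac78\fS x^4+\tfrac72\fS x^3R(x)+O\big(x^{4-6/7+\eps}\big).
\]
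So if \eqref{eq:hansen} holds whenever all $X_i$ are equal, then $R(x)\ll x^{1-\Delta}$, and hence $E(x)\ll x^{1-\Delta}$.

Evelyn and Linfoot \cite{EL31} proved that $E(x)=\Omega(x^{1/4})$. Hence these equivalent statements all fail for $3/4<\Delta<6/7$. They then fail for all larger $\Delta$ as well, so the equivalence holds for every $\Delta>0$.

Part (i) now follows from the elementary bound $E(x)\ll x^{1/2}$, and (ii) follows from Lemma~\ref{lem:MV}. For (iii), use H.-Q.~Liu's theorem \cite{Liu16} that $E(x)\ll x^{11/35+\eps}$ under the Riemann hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\delta$ be the parity determined by $\Phi$. If \eqref{eq:alpha} holds, then $\Phi$ is a lift of $\bar\varphi$ over $\QQ_2$, so \eqref{eq:inv2} equals $1$. By \eqref{eq:u} this says that $u_\delta=1$ on the support of $\lambda_\Phi$. Thus $\frac12\langle\lambda_\Phi(1+u_\delta)\rangle=\frac1{16}$. The first term in Lemma~\ref{lem:local} contributes $\frac12S_{\delta,\lambda_\Phi}(\bX)$, which has the required expansion by Proposition~\ref{prop:main}.

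For the second term put $a=1-\Delta$ and $b=b_1b_2b_3$. Imposing the condition $(b_0,b)=1$ multiplies the Dirichlet series of $\mu^2\chi_8$ by $\prod_{p\mid b}(1+\chi_8(p)p^{-s})^{-1}$. So the hypothesis gives
\[
\sum_{b_0\le X_0,\ (b_0,b)=1}\mu^2(b_0)\chi_8(b_0)\ll X_0^a\prod_{p\mid b}(1-p^{-a})^{-1}.
\]
Moreover $r_\delta(\bb)|\xi(b_1,b_2,b_3)|\le\prod_{p\mid b}(1+\chi_8(p))$. The second term therefore contributes
\[
\ll X_0^a\prod_{i=1}^3\ \sum_{b_i\le X_i}\mu^2(b_i)\prod_{p\mid b_i}\vartheta(p),\qquad\vartheta(p)=\frac{1+\chi_8(p)}{1-p^{-a}}.
\]
By the standard upper bound for non-negative multiplicative functions \cite[Theorem 2.14]{MV07}, the $i$-th sum is
\[
\ll\frac{X_i}{\log2X_i}\exp\Big(\sum_{p\le X_i}\frac{\vartheta(p)}p\Big)\ll X_i .
\]
So the contribution is $O(\Pi X_0^{-\Delta})$, which proves the expansion.

The hypothesis holds for $\Delta=1/2$, because $\mu^2(n)=\sum_{l^2\mid n}\mu(l)$ and $\chi_8$ has bounded partial sums. For $\Delta$ as in Theorem~\ref{thm:optimal}(ii) it holds by Lemma~\ref{lem:MV}. In both cases $R(x)\ll x^{1-\Delta}$ by Lemma~\ref{lem:RE}, and the last assertion follows.
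\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Call a function \emph{good} if it has the following two properties.
\begin{itemize}
\item It is holomorphic for $\sigma>3/4$, except for a pole of order at most $4$ at $s=1$.
\item For every $\sigma_0>3/4$, the integral of its modulus over $T\le|t|\le2T$ is $O_{\sigma_0,\eps}(T^{1+\eps})$, uniformly for $\sigma_0\le\sigma\le2$ and $T\ge1$.
\end{itemize}
We show that $\mathcal D(s)=\sum_\varphi H(\varphi)^{-s}$, summed over the $Q_8$-extensions, continues to a good function.

For characters $\psi_1,\dots,\psi_l$ modulo $8$ with $1\le l\le4$, consider the Euler product \emph{of length $l$}
\[
\mathcal P(s)=\prod_{p>2}\mathcal P_p(s),\qquad\mathcal P_p(s)=1+\frac{\psi_1(p)+\dots+\psi_l(p)}{p^s}.
\]
It equals $\prod_jL(s,\psi_j)$ times a function that is holomorphic and bounded for $\sigma\ge3/4$. The classical fourth moment bound for a fixed Dirichlet $L$-function and H\"older's inequality give
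\begin{equation}\label{eq:fourth}
\int_{T\le|t|\le2T}|\mathcal P(\sigma+it)|^{4/l}\,dt\ll T^{1+\eps}\qquad(3/4\le\sigma\le2).
\end{equation}
In particular $\mathcal P$ is good.

By the Kronecker--Weber theorem, the homomorphisms into $C_0$ and into a given $C_i$ with $i\geq1$ have the series
\[
(1+3\cdot2^{-s})\prod_{p>2}(1+p^{-s})\qquad\text{and}\qquad(1+7\cdot2^{-s})\prod_{p>2}\big(1+(2+\chi_4(p))p^{-s}\big).
\]
These are good, with poles of order at most $2$. By inclusion--exclusion we may therefore sum over all homomorphisms. By Lemma~\ref{lem:param} their series is
\begin{equation}\label{eq:series}
\sum_{\bb}\frac{\mu^2(2b_0b_1b_2b_3)}{(b_0b_1b_2b_3)^s}\Big(4\cdot2^{-s}\sum_\delta r_\delta(\bb)+(1-2^{-s})\mathbf 1_{b_1\equiv b_2\equiv b_3\,(4)}\,r_{(1,1,1)}(\bb)\Big).
\end{equation}
Insert \eqref{eq:expand}, split according to the support, and expand the periodic factors into characters modulo $8$. For each isolated vertex $v$, write the sum over $n_v>1$ as the sum over $n_v\ge1$ minus the term $n_v=1$.

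Types (A) and (B) then give combinations of products $\mathcal P(s)$, of length at most $4$ and $3$ respectively. For types (C) and (D), sum first over $b_0$ and the isolated variable, if there is one. This gives combinations of functions
\[
\mathcal P(s)\mathcal L(s),\qquad\mathcal L(s)=\sum_{\text{boxes}}\Sigma(s).
\]
In type (C) the length of $\mathcal P$ is $1$ and the boxes belong to $U$. In type (D) the length is at most $2$ and the boxes belong to $U'$. In $\Sigma(s)$ we have $y_i=\infty$, and $w(p)=\mathcal P_p(s)^{-1}$ for odd $p$. Since $2\cdot3^{-3/4}<0.9$, this is a weight of level $1$ whenever $\sigma\ge3/4$. Its dependence on $s$ is harmless, as \eqref{eq:first} is uniform in $w$.

Consider a box. By symmetry we may assume that $D\le F$. Then \eqref{eq:first} reads
\begin{equation}\label{eq:block}
\Sigma(s)\ll Z^{3/4-\sigma+\eps}(D/F)^{1/4}G_1(t)G_2(t)G_3(t).
\end{equation}
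Partial summation gives $M_q(N,t)\ll(1+|t|)M_q(N,0)$, so $G_i(t)\ll(1+|t|)Z^\eps$ by \eqref{eq:M2}. Hence the sum over boxes converges locally uniformly, and $\mathcal L$ is holomorphic for $\sigma>3/4$.

Let $\|\cdot\|_p$ be the $L^p$-norm for the uniform probability measure on $|t|\le2T$, and put $\beta_i=\max(1,F_i/Q_i)$. We write $\lesssim$ for an inequality up to a factor $O((ZT)^\eps)$. By \eqref{eq:M3}, \eqref{eq:M1} and interpolation,
\[
\|G_i\|_2\lesssim1,\qquad\|G_i\|_\infty\lesssim\beta_i^{1/2},\qquad\|G_i\|_4\lesssim\beta_i^{1/4}.
\]
Assume that $\beta_1\ge\beta_2\ge\beta_3$. Either $\beta_2=1$, or $\beta_2^2\le\beta_1\beta_2=F_1F_2/(DD_3)$. In both cases $\beta_2^2\le F/D$. If $\beta_3=1$, it follows that
\[
\|G_1G_2G_3\|_2\le\|G_1\|_2\|G_2\|_\infty\|G_3\|_\infty\lesssim(F/D)^{1/4}.
\]
If $\beta_3>1$, then $\beta_1\beta_2\beta_3=F/D^2$, and
\[
\|G_1G_2G_3\|_{4/3}\le\|G_1\|_4\|G_2\|_4\|G_3\|_4\lesssim(F/D)^{1/4}.
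\]
The case $\beta_3>1$ does not occur in type (D), because $U'$ contains neither all the $f_i$ nor all the $d_i$.

Insert these bounds into \eqref{eq:block} and sum over the boxes. For $\sigma_0\le\sigma\le2$ we get $\|\mathcal L\|_{4/3}\ll T^\eps$ in type (C), and $\|\mathcal L\|_2\ll T^\eps$ in type (D). By \eqref{eq:fourth} and H\"older's inequality, $\mathcal P\mathcal L$ is good in both cases. Hence $\mathcal D$ is good.

The coefficients of $\mathcal D$ are $O(n^\eps)$ by Lemma~\ref{lem:param}. Let $\sigma_0=3/4+\eps$. Since $\mathcal D$ is good, there is $T\in[X,2X]$ with $\int_{\sigma_0}^2|\mathcal D(\sigma\pm iT)|\,d\sigma\ll X^\eps$. Apply Perron's formula on the line $\sigma=1+\eps$ at height $T$, and move the line to $\sigma=\sigma_0$. The number of $Q_8$-extensions with $H(\varphi)\le X$ is then
\[
\operatorname*{Res}_{s=1}\mathcal D(s)\frac{X^s}s+O\big(X^{3/4+2\eps}\big).
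\]
Only type (A) produces a pole of order $4$. By \eqref{eq:series} and \eqref{eq:u}, the coefficient of $(s-1)^{-4}$ in $\mathcal D(s)$ is
\[
\frac{\fS}{16}\Big(\frac12\cdot14+\frac12\cdot\frac12\Big)=\frac{29}{64}\fS .
\]
So the residue is $XP(\log X)$ for a cubic polynomial $P$ with leading coefficient $\frac{29}{384}\fS$.
\end{proof}

\end{document}
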